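# CYCLIC VECTORS, TWISTED CHARACTERS, AND GENERICITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodier's theorem reads the Whittaker multiplicity of a representation of a $p$-adic group off its character near the identity. Flicker proved a twisted version for $\mathrm{GL}(r,E)$ as a step toward multiplicity one for $\mathrm U(3)$. We derive the twisted theorem, together with Rodier's theorem for the unitary group, from two elementary facts. The first basis vector is cyclic for every matrix close to the lower Jordan block, and square roots are unique in a group of odd order.

&nbsp;

Throughout, $E/F$ is a quadratic extension of $p$-adic fields with $p$ odd, $G=\mathrm{GL}(r,E)$, and $H$ is the quasisplit unitary group fixed by an involution $\sigma$ of $G$. We give a short proof of the main result of Flicker [F]. It says that the traces of representations of $H$, and the twisted traces of representations of $G$, at certain related measures shrinking to the identity, are eventually equal to the Whittaker multiplicities.

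The proof in [F] is a reduction to Rodier [R]. It quotes his realization of $\operatorname{ind}_U^G\psi$ as an inductive limit and his key Lemma 4, and it passes from $G$ to $H$ by an analytic change of variables. Another route is that of Moeglin and Waldspurger [MW], extended to twisted characters by Konno [K]; see also Varma [V]. It covers general groups and degenerate models, and goes through the germ expansion of the character. We use no result of these papers, and we need no inductive limit, exponential map, Jacobian or germ expansion. Rodier's lemma comes down to a matrix identity $uP_X=P_Y$. One count in a finite group then transfers both this lemma and the character integral from $G$ to $H$.

Several ingredients are borrowed.

- The comparison of Whittaker functionals with eigenvectors of compact subgroups, by way of an intertwining lemma, is Rodier's. Following the action of $\sigma$ through it is the idea of [K] and [F].
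- The averaged vectors of Section 4 are known as Howe vectors; see [Ch], §3. Testing intertwining on dual lattices is Howe's method [Ho].
- Cyclic bases are a classical tool. Hu and Nelson [HN] use them for the closely related study of localized Whittaker functions on $\mathrm{GL}(r)$.
- Lemma 1 is a form of the topological Jordan decomposition. Compare the descent for congruence subgroups in Oi [O].

Section 1 states the theorems, and Section 2 recalls their use for $\mathrm U(3)$. Sections 3 to 5 contain the proof. The Appendix evaluates the expressions exactly as they are printed in [F]. It shows that the printed formulas need a constant factor when $E/F$ is ramified, and a complex conjugation when $r$ is even. Neither adjustment affects the application.

## 1. Whittaker multiplicities and traces

Let $R$ and $R_E$ be the rings of integers of $F$ and $E$, and $\varpi$ a uniformizer of $F$. Fix a character $\psi$ of $F$ which is trivial on $R$ but not on $\varpi^{-1}R$, and put $\psi_E(x)=\psi(x+\bar x)$. The largest fractional ideal on which $\psi_E$ is trivial is the inverse different $D$. It is $R_E$ if $E/F$ is unramified, and the inverse of the maximal ideal otherwise. In both cases $\varpi D^2\subset R_E$.

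For $X\in M_r(E)$ define $X^*$ by $X^*_{ij}=(-1)^{i+j}\bar X_{r+1-j,\,r+1-i}$. The involution of [F] is $\sigma(g)=(g^{-1})^*$, and $H=G^\sigma$. It preserves the upper unipotent group $U$ and the lower triangular group $B^-$. We write $e_C$ for the Haar probability measure of a compact group $C$.

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $E^r$. Let $\beta$ be the matrix with $\beta\varepsilon_j=\varepsilon_{j+1}$ for $j<r$ and $\beta\varepsilon_r=0$. For $n\ge0$ and *any* matrix $X$ put
$$\psi_n(X)=\psi_E(\varpi^{-2n}\operatorname{tr}\beta X)=\psi_E\Big(\varpi^{-2n}\sum_{j<r}X_{j,j+1}\Big).$$
Define $\psi_{H,n}$ by the same formula, starting from $x\mapsto\psi(x/2)$ instead of $\psi$. These functions restrict to characters of $U$. The generic characters of [F] are $\psi_0$ on $U$ and $\psi_{H,0}$ on $U\cap H$.

For $n\ge1$ put $L=M_r(\varpi^nR_E)$ and $L^+=M_r(\varpi^nD)$. Consider the $\sigma$-stable pro-$p$ groups
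$$G_n=1+L,\qquad G_n^+=1+L^+,\qquad K_n=(U\cap G_n^+)\,G_n .$$
*If $E/F$ is unramified these three groups coincide.* In general $K_n=1+\Lambda$, where $\Lambda$ consists of the matrices in $L^+$ whose entries on and below the diagonal lie in $\varpi^nR_E$.

If $X,Y\in\Lambda$, each product $X_{jk}Y_{k,j+1}$ has a factor on or below the diagonal, and so lies in $\varpi^{2n}D$. Hence $\psi_n$ is a character of $K_n$. It is $\sigma$-invariant because $\psi_n(X^*)=\psi_n(X)^{-1}$. Gaussian elimination in $G_n$ gives
$$K_n=(K_n\cap U)(G_n\cap B^-).\tag{1}$$
The factors of an element are unique, so those of a $\sigma$-fixed element are $\sigma$-fixed.

Let $\pi_H$ and $\pi$ be irreducible admissible representations of $H$ and $G$, with $\pi\circ\sigma\simeq\pi$. Writing $\operatorname{ind}$ for compact induction, put
$$m(\pi_H)=\dim\operatorname{Hom}_H(\operatorname{ind}_{U\cap H}^H\psi_{H,0},\pi_H),\qquad m(\pi)=\dim\operatorname{Hom}_G(\operatorname{ind}_U^G\psi_0,\pi).$$
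Besides Frobenius reciprocity we quote two facts. Both already enter the formulation of the theorems in [F].

First, these multiplicities are at most one ([GK], [S]). Choose an operator $A$ with $A\pi(g)=\pi(\sigma g)A$ and $A^2=1$. If there is a nonzero $G$-map $\ell:\operatorname{ind}_U^G\psi_0\to\pi$, fix the sign of $A$ by $A\ell(\varphi)=\ell(\varphi\circ\sigma)$. With this choice $m(\pi)$ is also the multiplicity for the group $G\rtimes\langle\sigma\rangle$.

Second, the distributions $\operatorname{tr}\pi_H(f\,dh)$ and $\operatorname{tr}\pi(f\,dg)A$ are given by locally integrable functions $\chi_{\pi_H}$ and $\chi^\sigma_\pi$, locally constant on the regular and $\sigma$-regular sets respectively ([HC], [C]). We set them equal to zero off these sets. Then $\chi_\pi^\sigma(kg\sigma(k)^{-1})=\chi^\sigma_\pi(g)$ for all $k,g\in G$.

**Theorem 1.** *For all sufficiently large $n$,*
$$m(\pi_H)=\operatorname{tr}\pi_H(\bar\psi_{H,n}\,e_{K_n^\sigma}).$$

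**Theorem 2.** *For all sufficiently large $n$,*
$$m(\pi)=\operatorname{tr}\pi(\bar\psi_n\,e_{K_n})A=\int_{K_n^\sigma}\chi_\pi^\sigma\,\bar\psi_n\,e_{K_n^\sigma},$$
*and the integral converges absolutely.*

The bars can be removed as follows. Conjugation by $t=\operatorname{diag}(1,-1,1,\dots)$ preserves our groups and turns $\psi_n,\psi_{H,n}$ into their complex conjugates. Moreover $\sigma(t)=(-1)^{r-1}t$, so
$$\pi(t)^{-1}A\pi(t)=\omega_\pi(-1)^{r-1}A,\tag{2}$$
where $\omega_\pi$ is the central character. For odd $r$ we have $t\in H$, and *both theorems hold without the bars*. For even $r$, removing the bars multiplies the trace and the integral of Theorem 2 by $\omega_\pi(-1)$, and makes the trace of Theorem 1 count models for $\bar\psi_{H,0}$.

The formulas of [F] are written with $G_n$ and $H_n=G_n^\sigma$. In the unramified case these are $K_n$ and $K_n^\sigma$. In the ramified case, using them multiplies every trace and integral above by $[K_n^\sigma:H_n]$, as the Appendix shows.

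## 2. The application to U(3)

In [F], §2, one has $r=3$, a generic $\pi$, finitely many inequivalent $\pi_H$, and an integer $a\ge0$. The trace formula provides the identity
$$\chi_\pi^\sigma(\delta)=(2a+1)\sum_{\pi_H}\chi_{\pi_H}(\delta^2)\qquad(\delta\in H,\ \delta^2\text{ regular}).$$
Multiply it by $\bar\psi_n(\delta)=\bar\psi_{H,n}(\delta^2)$ and average over $K_n^\sigma$. Squaring preserves $e_{K_n^\sigma}$, since it permutes every finite quotient. The theorems therefore give $1=(2a+1)\sum m(\pi_H)$. So $a=0$ and exactly one $\pi_H$ is generic. This is the local statement which [F] needs for multiplicity one.

## 3. Averaging over fixed points

**Lemma 1.** *Let $C$ be a $\sigma$-stable open pro-$p$ subgroup of $G$. Let $f$ be an integrable Borel function on $C$ with $f(kg\sigma(k)^{-1})=f(g)$ for all $k,g\in C$. Then $f$ is integrable on $C^\sigma$, and*
$$\int_Cf\,e_C=\int_{C^\sigma}f\,e_{C^\sigma}.$$
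*In particular, a $\sigma$-invariant character of $C$ which is trivial on $C^\sigma$ is trivial.*

*Proof.* It suffices to show that the map $(k,h)\mapsto kh\sigma(k)^{-1}$ carries $e_C\times e_{C^\sigma}$ to $e_C$, and to apply this to $|f|$ and $f$. The last assertion follows because a nontrivial character has mean zero. As $p$ is odd, squaring is bijective in every pro-$p$ group.

Consider first the same map for a finite $p$-group $C$. Suppose $kh\sigma(k)^{-1}=h'$ with $h,h'\in C^\sigma$. Multiplying this equation by its image under $\sigma$ gives $kh^2k^{-1}=h'^2$. Hence $khk^{-1}=h'$, and so $\sigma(k)=k$. It follows that the fibre through any point $(k,h)$ is $\{(ka,a^{-1}ha):a\in C^\sigma\}$. All nonempty fibres thus have $|C^\sigma|$ elements, and there must be $|C|$ of them. This settles the finite case.

In general, let $C'$ be a $\sigma$-stable open normal subgroup of $C$. Then $C^\sigma\to(C/C')^\sigma$ is onto: if $s=g^{-1}\sigma(g)\in C'$, then $\sigma(s)=s^{-1}$, and $gs^{1/2}\in gC'$ is fixed by $\sigma$. By the finite case, the image measure gives equal mass to all cosets of $C'$. Such $C'$ form a basis of neighbourhoods of $1$, so the image measure is $e_C$. $\square$

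## 4. Cyclic vectors and Rodier's lemma

In this section $\Gamma$ is either $G$ or $H$, and $n\ge1$. Put $N=U\cap\Gamma$ and $K=K_n\cap\Gamma$. The conjugation invariant pairing
$$\langle X,Y\rangle=\psi_E(\varpi^{-2n}\operatorname{tr}XY)$$
identifies $M_r(E)$ with its Pontryagin dual. The lattices $L$ and $L^+$ are each other's annihilators. Since $\Lambda\supset L$, we have $\Lambda^\perp\subset L^+$.

**Lemma 2.** *Suppose $u\in N$ and $\psi_n(uku^{-1})=\psi_n(k)$ for all $k\in K\cap u^{-1}Ku$. Then $u\in K$.*

*Proof.* If $\Gamma=H$, then $k\mapsto\psi_n(uku^{-1})\bar\psi_n(k)$ is a $\sigma$-invariant character of $K_n\cap u^{-1}K_nu$ which is trivial on the fixed points. By Lemma 1 it is trivial. So we may assume $\Gamma=G$.

The hypothesis now says that $u^{-1}\beta u-\beta$ lies in
$$(\Lambda\cap u^{-1}\Lambda u)^\perp=\Lambda^\perp+u^{-1}\Lambda^\perp u .$$
Hence $uX=Yu$ for some $X,Y\in\beta+L^+$. Let $P_X$ be the matrix with columns $\varepsilon_1,X\varepsilon_1,\dots,X^{r-1}\varepsilon_1$. As $P_\beta=1$, both $P_X$ and $P_Y$ lie in $1+L^+=G_n^+$. As $u\varepsilon_1=\varepsilon_1$, we have $uX^j\varepsilon_1=Y^j\varepsilon_1$ for all $j$, that is,
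$$uP_X=P_Y.$$
Therefore $u\in U\cap G_n^+\subset K_n$. $\square$

The element $d=\operatorname{diag}(\varpi^{1-r},\varpi^{3-r},\dots,\varpi^{r-1})$ lies in $H$, and $\psi_n(g)=\psi_0(d^ngd^{-n})$. For a smooth representation $V$ of $\Gamma$ put
$$V_n=\{v\in V:\ kv=\psi_n(k)v\text{ for all }k\in K\},$$
$$W=V/\operatorname{span}\{uw-\psi_0(u)w:\ u\in N,\ w\in V\}.$$
Write $[w]$ for the class of $w$ in $W$.

**Proposition 1.** *The map $V_n\to W$, $v\mapsto[d^nv]$, is injective for all $n\ge1$. If $W$ is finite dimensional, it is bijective for all large $n$.*

*Proof.* Let $Q=\int_K\bar\psi_n(k)\,k\;e_K(k)$ be the projection of $V$ onto $V_n$.

Suppose $v\in V_n$ and $[d^nv]=0$. Then $v$ is a finite sum of vectors $u_iw_i-\psi_n(u_i)w_i$ with $u_i\in N$. Choose a compact open subgroup $N'$ of $N$ containing the $u_i$. Then
$$\int_{N'}\bar\psi_n(u)\,Quv\;du=0 .$$
For $k\in K\cap u^{-1}Ku$ we have $\psi_n(k)Quv=Qukv=\psi_n(uku^{-1})Quv$. By Lemma 2 the integrand vanishes unless $u\in K$, and there it equals $v$. So $\operatorname{vol}(N'\cap K)\,v=0$, and $v=0$.

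Now let $w\in V$. For large $n$ it is fixed by $G_n\cap\Gamma$. Since $d^n(G_n\cap B^-)d^{-n}\subset G_n$, the vector $d^{-n}w$ is fixed by $G_n\cap B^-\cap\Gamma$, a group on which $\psi_n$ is trivial. By (1), the vector $v=Qd^{-n}w$ is the mean of $\bar\psi_n(u)\,ud^{-n}w$ over $u\in K\cap N$. Hence $[d^nv]=[w]$. Apply this to lifts of a basis of $W$. $\square$

## 5. The ordinary and the twisted trace

Let $\tau$ be an admissible representation of $\Gamma$ and $\theta$ a character of $N$. Frobenius reciprocity ([BZ], 2.25 and 2.28) matches $\ell\in\operatorname{Hom}_\Gamma(\operatorname{ind}_N^\Gamma\theta,\tau)$ bijectively with $\lambda\in\operatorname{Hom}_N(\tau^\vee,\bar\theta)$, by the formula
$$v(\ell(\varphi))=\int_{N\backslash\Gamma}\varphi(g)\,\lambda(gv)\,dg\qquad(v\in\tau^\vee).\tag{3}$$

*Proof of Theorem 1.* Apply Proposition 1 to $V=\pi_H^\vee$, with $\psi(-x/2)$ in place of $\psi(x)$. By (3), $\dim W=m(\pi_H)$. The projection $Q$ is the transpose of $\pi_H(\bar\psi_{H,n}e_{K_n^\sigma})$. Its trace is $\dim V_n$, which equals $\dim W$ for large $n$. $\square$

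*Proof of Theorem 2.* Apply Proposition 1 to $V=\pi^\vee$, with $\psi(-x)$ in place of $\psi(x)$. Now $\dim W=m(\pi)$, and $Q$ is the transpose of $\pi(\bar\psi_ne_{K_n})$. The transpose $A'$ of $A$ acts on $W$, and it commutes with $Q$ and with $d$. So for large $n$ the isomorphism $V_n\simeq W$ gives
$$\operatorname{tr}\pi(\bar\psi_ne_{K_n})A=\operatorname{tr}(A'\mid V_n)=\operatorname{tr}(A'\mid W).$$

If $W=0$ this is $0=m(\pi)$. Otherwise the dual of $W$ is spanned by the $\lambda$ which corresponds to $\ell$. Insert $A\ell(\varphi)=\ell(\varphi\circ\sigma)$ in (3). Since $\sigma$ preserves $dg$ and $\varphi$ is arbitrary, we get $\lambda(gA'v)=\lambda(\sigma(g)v)$ for all $g$. At $g=1$ this reads $\lambda\circ A'=\lambda$. Thus $A'$ is the identity on $W$, and the trace is again $m(\pi)$.

Finally, by the definition of $\chi^\sigma_\pi$, the trace is the mean of $\chi_\pi^\sigma\bar\psi_n$ over $K_n$. By Lemma 1 it is also the mean over $K_n^\sigma$. $\square$

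## 6. Appendix. The constant in the ramified case

Here we replace $K_n$ by the group $G_n$ used in [F]. Put $c=[K_n^\sigma:H_n]$. By the surjectivity shown in the proof of Lemma 1, $c=|(K_n/G_n)^\sigma|$. This is the number of strictly upper triangular matrices $X$ over $D/R_E$ with $X^*=-X$, so it does not depend on $n$.

If $E/F$ is unramified, $c=1$. If $E/F$ is ramified, then $D/R_E$ has $q=|R/\varpi R|$ elements, and Galois conjugation acts on it by $-1$. For $r=3$ the only condition is then $X_{23}=-X_{12}$, and $c=q^2$.

**Proposition 2.** *For all sufficiently large $n$,*
$$\operatorname{tr}\pi_H(\bar\psi_{H,n}e_{H_n})=c\,m(\pi_H),$$
$$\operatorname{tr}\pi(\psi_ne_{G_n})A=\int_{H_n}\chi_\pi^\sigma\,\psi_n\,e_{H_n}=\omega_\pi(-1)^{r-1}\,c\,m(\pi).$$
*For odd $r$ the bar in the first formula may be omitted.*

*Proof.* Let $f$ be an $H$-conjugation invariant function which is integrable on $K_n^\sigma$. We claim that $f\bar\psi_n$ has integral zero on each coset $xH_n\ne H_n$ in $K_n^\sigma$. In the unramified case there is no such coset.

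Write $x=1+X$, and let $y=1+Y\in G_n^+$. The commutator $yxy^{-1}x^{-1}$ is congruent to $1+YX-XY$ modulo $\varpi^{3n}D^3$. Since $\varpi D^2\subset R_E$, it lies in $G_n$, and
$$\eta(y):=\psi_n(yxy^{-1}x^{-1})=\langle X\beta-\beta X,\,Y\rangle .$$
The right side shows that $\eta$ is a character of $G_n^+$ which depends only on $xG_n$. The left side shows that it is $\sigma$-invariant.

If $\eta$ were trivial, $X$ would commute with $\beta$ modulo $\varpi^n$. As $X\varepsilon_1\equiv0$, we would get $X\varepsilon_{j+1}=X\beta^j\varepsilon_1\equiv0$ modulo $\varpi^n$ for all $j<r$, so that $x\in G_n$. Thus $\eta$ is nontrivial, and Lemma 1 gives $y\in G_n^+\cap H$ with $\eta(y)\neq1$. Conjugation by $y$ preserves the coset $xH_n$, its measure, and $f$, while it multiplies $\psi_n$ there by $\eta(y)$. The claim follows.

Consequently the mean of $f\bar\psi_n$ over $H_n$ is $c$ times its mean over $K_n^\sigma$. For the first formula take $f=\chi_{\pi_H}$, replace $\psi(x)$ by $\psi(x/2)$, and use Theorem 1. Next take $f=\chi_\pi^\sigma|_H$. Theorem 2 and Lemma 1 for $G_n$ give $\operatorname{tr}\pi(\bar\psi_ne_{G_n})A=c\,m(\pi)$. Conjugate by $t$, using (2), and apply Lemma 1 to $\chi_\pi^\sigma\psi_n$ on $G_n$. This gives the second formula. The last assertion holds because $t\in H$ for odd $r$. $\square$

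### References

[BZ] J. Bernstein, A. Zelevinskii, Representations of the group GL(n,F) where F is a nonarchimedean local field, *Russian Math. Surveys* 31 (1976), 1–68.

[Ch] J. Chai, Bessel functions and local converse conjecture of Jacquet, arXiv:1601.05450.

[C] L. Clozel, Characters of non-connected, reductive p-adic groups, *Canad. J. Math.* 39 (1987), 149–167.

[F] Y. Flicker, Characters, genericity, and multiplicity one for U(3), arXiv:math/0606266.

[GK] I. Gelfand, D. Kazhdan, Representations of the group GL(n,K) where K is a local field, in *Lie Groups and their Representations*, Halsted (1975), 95–118.

[HC] Harish-Chandra, *Admissible invariant distributions on reductive p-adic groups*, notes by S. DeBacker and P. Sally, AMS Univ. Lecture Series 16 (1999).

[Ho] R. Howe, Tamely ramified supercuspidal representations of $\mathrm{Gl}_n$, *Pacific J. Math.* 73 (1977), 437–460.

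[HN] Y. Hu, P. Nelson, The subconvexity bound for standard L-function in level aspect, arXiv:2503.12310.

[K] T. Konno, Twisted endoscopy and the generic packet conjecture, *Israel J. Math.* 129 (2002), 253–289.

[MW] C. Moeglin, J.-L. Waldspurger, Modèles de Whittaker dégénérés pour des groupes p-adiques, *Math. Z.* 196 (1987), 427–452.

[O] M. Oi, Depth preserving property of the local Langlands correspondence for quasi-split classical groups in a large residual characteristic, arXiv:1804.10901.

[R] F. Rodier, Modèle de Whittaker et caractères de représentations, in *Non-commutative harmonic analysis*, Springer Lecture Notes 466 (1975), 151–171.

[S] J. Shalika, The multiplicity one theorem for $\mathrm{GL}_n$, *Ann. of Math.* 100 (1974), 171–193.

[V] S. Varma, On descent and the generic packet conjecture, *Forum Math.* 29 (2017), 111–155.
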